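\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rmrk}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Short bicycles and monodromy integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the front wheel of a short bicycle of length $\ell$ go once around a closed space curve, and let $\lambda(\ell)$ be the multiplier of the unstable periodic ride. Bor, Levi, Perline and Tabachnikov proved that $\ell\ln\lambda(\ell)$ is smooth up to $\ell=0$, and that its Taylor coefficients are integrals of differential polynomials in curvature and torsion, preserved by the bicycle correspondence. We give a short, self-contained proof. Smoothness follows from a single contraction argument and invariance from a single matrix identity. As a case study, we also derive their theorem on the Zindler curves associated with multiple circles from an explicit formula for the chords.
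\end{abstract}

\section{Introduction}

A mathematical bicycle is a segment of length $\ell$ whose rear end can move only in the direction of the segment. This note is about what happens as $\ell\to0$, when the bicycle begins to record the local geometry of its front track.

\paragraph{The monodromy integrals.}
A ride around a closed front track sends the initial direction of the bicycle to the final one. This map, the \emph{monodromy}, is a M\"obius transformation \cite{F,LT}. Two front tracks obtained by riding along one rear track in opposite directions are in \emph{bicycle correspondence}, and they have conjugate monodromies \cite{TT}. Tabachnikov \cite{T} suggested that expanding the monodromy in $\ell$ should produce the integrals of the filament equation.

The central result of Bor, Levi, Perline and Tabachnikov \cite[Theorem 8, with Proposition 3.15]{BLPT} establishes such an expansion. If $\lambda(\ell)$ is the derivative of the monodromy at its unstable fixed point, then $\ell\ln\lambda(\ell)$ is $C^\infty$ up to $\ell=0$, and its Taylor coefficients are local integrals of the bicycle correspondence. This is the theorem that we reprove, as Theorem \ref{thm:main} below.

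\paragraph{Earlier proofs.}
The difficulty is that $\ell$ multiplies the derivative in the bicycle equation. In \cite[Appendix B]{BLPT} the periodic solution is constructed first. Its $t$-derivatives and its $\ell$-derivatives are then controlled by two separate inductions, with Lyapunov-type estimates at each order. Invariance is proved there by means of Darboux butterflies and Bianchi permutability.

The formal part of the argument is the classical Riccati recursion of soliton theory \cite{FT}. Related expansions with remainder estimates are obtained in \cite{KST} by the WKB method, and smoothness statements of this kind also belong to Fenichel's theory of slow manifolds \cite{Fe}. Chern, Kn\"oppel, Pedit and Pinkall \cite{CKPP} showed that the rotation angle of the monodromy generates the Hamiltonians of the filament hierarchy. Our proof uses none of these results.

\paragraph{The present proof.}
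We invert $1-\ell\partial_t$ by averaging $g(t+\ell s)$ against $e^{-s}\dd s$. This operator has no singularity at $\ell=0$, and it is bounded on $C^k$ functions of \emph{both} variables $t$ and $\ell$. One contraction therefore produces the periodic solution together with all its derivatives up to order $k$, and no induction is needed.

The tools are familiar. The integral equation is of Lyapunov--Perron type; Dou \cite{D} recently used a similar one for uniform estimates on the same flow. Rescaling the small parameter and treating it as a variable is a device from Fenichel's theory, see \cite[Section 5]{EKR}. The matrix that proves invariance is the dressing matrix of Hoffmann \cite{H}. Our contribution is the short route through the analysis, and the chord formula of Section \ref{sec:circles}.

\paragraph{Plan of the paper.}
Section \ref{sec:eq} derives the two forms of the bicycle equation that we need, and Section \ref{sec:int} proves the main theorem. The rest is not needed for that proof. Section \ref{sec:circles} gives a short proof of another result of \cite{BLPT}, on Zindler curves. The appendix shows that the total torsion, one of the monodromy integrals, is invariant only modulo $2\pi$.

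\section{Two forms of the bicycle equation}\label{sec:eq}

Let $\Gamma(t)$ be a smooth closed curve in $\R^3$, parameterized by arc length $t\in\T=\R/L\Z$, and let $\bv=\dot\Gamma$. The rear wheel is at $\Gamma+\ell\br$, where $|\br|=1$. Its velocity is parallel to $\br$ exactly when
\begin{equation}\label{eq:bike}
\ell\dot\br=-\bv+(\bv\cdot\br)\br .
\end{equation}
The monodromy $M_\ell:S^2\to S^2$ is the map $\br(0)\mapsto\br(L)$. The two lemmas below are known \cite[Section 2.4]{BLPT}, and we include their proofs.

\subsection{The linear system}

We identify a vector $\bx\in\R^3$ with the traceless Hermitian matrix
$$
\begin{pmatrix}x_1&x_2-ix_3\\ x_2+ix_3&-x_1\end{pmatrix},
\qquad\text{so that}\qquad \bx\by+\by\bx=2\,\bx\cdot\by .
$$
Scalars stand for scalar matrices. A nonzero $\psi\in\C^2$ determines a unit vector $\br$ by $\psi\psi^*=p\,(1+\br)$, where $p=|\psi|^2/2$. This identifies $\mathbb{CP}^1$ with $S^2$, and $\psi_2/\psi_1=(r_2+ir_3)/(1+r_1)$ is the stereographic coordinate.

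\begin{lemma}\label{lem:lin}
The flow of \eqref{eq:bike} is the projectivization of the flow of
\begin{equation}\label{eq:lin}
2\ell\dot\psi=-\bv\psi .
\end{equation}
In particular, $M_\ell$ is a M\"obius transformation.
\end{lemma}

\begin{proof}
The matrix $X=\psi\psi^*$ satisfies $\ell\dot X=-\frac12(\bv X+X\bv)=-p\,(\bv\cdot\br+\bv)$. The scalar and traceless parts of this equation are $\ell\dot p=-p\,\bv\cdot\br$ and $\ell(p\br)\dot{}=-p\bv$. Together they give \eqref{eq:bike}.
\end{proof}

A fixed point of $M_\ell$ is \emph{unstable} if the complex derivative there has modulus greater than $1$. A M\"obius transformation has at most one such point, because its derivatives at two distinct fixed points are reciprocal.

\subsection{The Riccati equation}

Complete $\bv$ to a smooth, $L$-periodic, positively oriented orthonormal frame $(\bv,\bn,\bb)$, and put
$$
q=\dot\bv\cdot\bn+i\,\dot\bv\cdot\bb,\qquad \tau=\dot\bn\cdot\bb .
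$$
For the Frenet frame, $q=\kappa$ is the curvature and $\tau$ is the torsion. Allowing other frames lets us include curves with inflection points. Write $\br=R\bv+Y_1\bn+Y_2\bb$ and $Y=Y_1+iY_2$, and let $Z=Y/(1+R)$ be the stereographic coordinate in the moving frame.

\begin{lemma}\label{lem:ric}
In the coordinate $Z$, equation \eqref{eq:bike} reads
\begin{equation}\label{eq:ric}
Z-\ell\dot Z=\ell f(Z),\qquad f(Z)=i\tau Z+\tfrac12\,(q+\bar qZ^2).
\end{equation}
If $Z(t)$ is an $L$-periodic solution, the derivative of $M_\ell$ at the fixed point $Z(0)$ is
\begin{equation}\label{eq:mult}
\lambda=\exp\int_0^L\Big(\frac1\ell-i\tau-\bar qZ\Big)\dd t .
\end{equation}
\end{lemma}

\begin{proof}
The components of \eqref{eq:bike} are
$$
\dot R=\frac{R^2-1}{\ell}+\mathrm{Re}(\bar qY),\qquad \dot Y=\frac{RY}{\ell}-Rq-i\tau Y .
$$
Since $R/(1+R)=(1-|Z|^2)/2$, we get
$$
\dot Z=\frac{\dot Y-Z\dot R}{1+R}
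=\frac Z\ell-i\tau Z-\frac q2(1-|Z|^2)-Z\,\mathrm{Re}(\bar qZ)=\frac Z\ell-f(Z).
$$
The linearized equation is $\dot U=(1/\ell-i\tau-\bar qZ)U$, which gives \eqref{eq:mult}.
\end{proof}

\section{Bicycle correspondence and its integrals}\label{sec:int}

\subsection{Conjugating the monodromies}

\begin{definition}
Let $d>0$. Curves $\Gamma_1,\Gamma_2$ with velocities $\bv_1,\bv_2$ are in \emph{$2d$-bicycle correspondence} if $\Gamma_2-\Gamma_1=2d\,\br$, where $\br(t)$ is a unit vector parallel to $\bv_1+\bv_2$.
\end{definition}

The difference $\bv_2-\bv_1=2d\,\dot\br$ is orthogonal to $\br$ and the sum is parallel to it. Hence $\bv_2=-\bv_1+2(\bv_1\cdot\br)\br$ is the reflection of $\bv_1$ in the line $\R\br$. Thus the two curves share an arc length parameter and, as matrices, $\bv_2\br=\br\bv_1$.

\begin{lemma}\label{lem:conj}
If closed curves are in $2d$-bicycle correspondence and $\ell\ne d$, their monodromies $M_\ell$ are conjugate in $\mathrm{PSL}_2(\C)$.
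\end{lemma}

\begin{proof}
The matrix $G=\ell-d\,\br$ is $L$-periodic and has determinant $\ell^2-d^2\neq0$. Since $\bv_2\br=\br\bv_1$,
$$
2\ell\dot G=\ell(\bv_1-\bv_2)=G\bv_1-\bv_2G .
$$
So $\psi\mapsto G\psi$ takes solutions of \eqref{eq:lin} for $\Gamma_1$ to solutions for $\Gamma_2$, and $G(0)$ conjugates the monodromies.
\end{proof}

\begin{rmrk}
Only the relation $\bx\by+\by\bx=2\,\bx\cdot\by$ was used for the displayed identity, so it holds in the Clifford algebra of any $\R^n$. There $X\mapsto GXG/|\ell^2-d^2|$ is a Lorentz transformation of $\R\oplus\R^n$. It intertwines the equations $2\ell\dot X=-(\bv_jX+X\bv_j)$, $j=1,2$, which project to \eqref{eq:bike} as in Lemma \ref{lem:lin}. Hence for $\ell\ne d$ the monodromies are conjugate in $\mathrm{O}_{n,1}$ in every dimension; compare \cite[Theorem 7]{BLPT}.
\end{rmrk}

\subsection{The unstable periodic ride}

Here is the idea of the next proof. A periodic solution of \eqref{eq:ric} is a fixed point of $Z\mapsto\ell(1-\ell\partial_t)^{-1}f(Z)$. The factor $\ell$ is small, but its derivative is not. After the substitution $\ell=\eps x$ with $0\le x\le1$, it is small in every $C^k$ norm.

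\begin{prop}\label{prop:smooth}
There is $\ell_0>0$ such that, for $0<\ell<\ell_0$, the monodromy $M_\ell$ has exactly one unstable fixed point. The corresponding periodic solution $Z(t,\ell)$ of \eqref{eq:ric}, extended by $Z(t,0)=0$, is $C^\infty$ on $\T\times[0,\ell_0)$. In particular, it tends to $0$ uniformly with all its $t$-derivatives as $\ell\to0$.
\end{prop}

\begin{proof}
Fix $k\ge1$. Let $B$ be the Banach space of complex $C^k$ functions $g(t,x)$ on $\T\times[0,1]$, with norm $\|g\|=\sum_{|\alpha|\le k}\sup|\partial^\alpha g|/\alpha!$. By the Leibniz rule, $\|gh\|\le\|g\|\|h\|$. Hence, on the closed unit ball of $B$, the quadratic map $z\mapsto f(z)$ has norm and Lipschitz constant at most $A=\|\tau\|+\|q\|$.

For $0<\eps\le1$, put
$$
(Kg)(t,x)=x\int_0^\infty e^{-s}\,g(t+\eps xs,\,x)\,\dd s .
$$
The derivatives of $x\,g(t+\eps xs,x)$ in $(t,x)$ of order at most $k$ are bounded by a constant times $(1+s)^k\|g\|$. So $K$ maps $B$ to $B$, and $\|Kg\|\le C\|g\|$ with $C\ge1$ depending only on $k$. On $g(t+\eps xs,x)$ the operator $\eps x\partial_t$ acts as $\partial_s$, so integration by parts gives
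\begin{equation}\label{eq:inv}
(1-\eps x\,\partial_t)Kg=xg .
\end{equation}

Choose $\eps=\eps_k$ with $\eps CA<1$. Then $z\mapsto\eps Kf(z)$ is a contraction of the closed unit ball of $B$. Let $z$ be its fixed point. By \eqref{eq:inv}, the function $Z(t,\ell)=z(t,\ell/\eps_k)$ solves \eqref{eq:ric}. It is $C^k$ on $\T\times[0,\eps_k]$ and vanishes at $\ell=0$. For $\ell>0$ we have $|\bar qZ|\le A<1/\ell$, so \eqref{eq:mult} shows that this solution is unstable.

An unstable fixed point is unique, so the solutions obtained for different $k$ agree on their common domains. Take $\ell_0=\eps_1$. For $0<\ell<\ell_0$, the point $Z(0,\ell)$ is a fixed point of $M_\ell$ with derivative different from $1$. By the implicit function theorem it depends smoothly on $\ell$, and hence so does $Z(t,\ell)$. Thus $Z$ is $C^\infty$ for $\ell>0$ and, for every $k$, it is $C^k$ near $\ell=0$.
\end{proof}

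\subsection{The monodromy integrals}

Let $\lambda(\ell)$ be the derivative of $M_\ell$ at its unstable fixed point, and let $\ln\lambda(\ell)$ be a continuous branch of its logarithm on $(0,\ell_0)$. Another branch changes $\ell\ln\lambda$ by $2\pi im\ell$ with $m\in\Z$. So the linear Taylor coefficient of $\ell\ln\lambda$ is defined modulo $2\pi i$, and the others do not depend on the branch.

\begin{theorem}\label{thm:main}
For every smooth closed curve $\Gamma$ in $\R^3$, the function $\ell\ln\lambda(\ell)$ extends to a $C^\infty$ function on $[0,\ell_0)$. Its Taylor coefficients $I_n$ at $0$ are invariants of the bicycle correspondence. They are given by
\begin{equation}\label{eq:I}
I_0=L,\qquad I_1=-i\int_0^L\tau\,\dd t \pmod{2\pi i},\qquad I_{n+1}=-\int_0^L\bar q\,Z_n\,\dd t\quad(n\ge1),
\end{equation}
where
\begin{equation}\label{eq:rec}
Z_1=\frac q2,\qquad Z_{n+1}=\dot Z_n+i\tau Z_n+\frac{\bar q}2\sum_{j=1}^{n-1}Z_jZ_{n-j}.
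\end{equation}
In the Frenet frame, each $I_n$ is therefore the integral of a polynomial in $\kappa$, $\tau$ and their derivatives.
\end{theorem}

\begin{proof}
By \eqref{eq:mult}, for a suitable branch,
$$
\ell\ln\lambda(\ell)=L-i\ell\int_0^L\tau\,\dd t-\ell\int_0^L\bar q\,Z(t,\ell)\,\dd t .
$$
This is smooth on $[0,\ell_0)$ by Proposition \ref{prop:smooth}. Let $\sum_{n\ge1}Z_n(t)\ell^n$ be the Taylor series of $Z$. Comparing coefficients in $Z=\ell\dot Z+\ell f(Z)$ gives \eqref{eq:rec}, and the displayed formula then gives \eqref{eq:I}. Finally, by Lemma \ref{lem:conj}, two curves in bicycle correspondence have the same $\lambda(\ell)$ for all small $\ell$, and hence the same $I_n$.
\end{proof}

\begin{rmrk}
In the Frenet frame, the first steps of the recursion give
$$
I_2=-\frac12\int\kappa^2\,\dd t,\qquad I_3=-\frac i2\int\kappa^2\tau\,\dd t,\qquad
I_4=\frac12\int\Big(\dot\kappa^2+\kappa^2\tau^2-\frac{\kappa^4}4\Big)\dd t,
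$$
in agreement with \cite{BLPT}. The choice of branch is not discussed there. Appendix \ref{app} shows that the ambiguity in $I_1$ cannot be removed by insisting on the Frenet frame.
\end{rmrk}

\section{Case study: chords of the curves $\Gamma_{k,n}$}\label{sec:circles}

A closed curve $\Gamma(t)$ of length $L$ is a \emph{Zindler curve} with \emph{rotation number} $\rho\in(0,1)$ if $\Gamma(t)$ and $\Gamma(t+\rho L)$ are in bicycle correspondence. In \cite[Theorem 10]{BLPT}, such curves are found among the transforms of multiple circles by means of Bianchi permutability. These transforms also appear in \cite{W} and, under the name circletons, in \cite{K,CLO}. We compute their chords directly.

\subsection{A rational parameterization}

Let $1\le k<n$ be relatively prime and put $b=k/n$. Define $c\in(0,1)$ by $b=(1-c^2)/(1+c^2)$, and let $d=(1+c^2)/(2c)=(1-b^2)^{-1/2}$. With $w=e^{ibt}$ and $m(w)=(1-cw)/(w-c)$, set
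$$
\Gamma_{k,n}(t)=e^{it}\big(1+2d\,m(w)\big)=e^{it}\,\frac{1-c^3w}{c\,(w-c)} .
$$
Note that $|m(w)|=1$. Differentiation gives
\begin{equation}\label{eq:vel}
\dot\Gamma_{k,n}=ie^{it}\,\frac{(1-c^3w)(w-c)-(1-c^2)^2w}{c\,(w-c)^2}=-ie^{it}m(w)^2 .
\end{equation}
Two unit complex numbers are mirror images in the line $\R u$, $|u|=1$, exactly when their product is $u^2$. So \eqref{eq:vel} shows that $\Gamma_{k,n}$ has unit speed and is in $2d$-bicycle correspondence with the circle $e^{it}$. It starts at $1+2d$ and closes up after length $2\pi n$. It is therefore the curve so named in \cite{BLPT}.

\subsection{The rotation numbers}

\begin{theorem}
The rotation numbers of $\Gamma_{k,n}$ are the solutions $\rho\in(0,1)$ of
$$
n\tan(k\pi\rho)=k\tan(n\pi\rho),
$$
where $\rho=1/2$ counts as a solution if $k$ and $n$ are both odd. There are $n-k-1$ of them. In particular, $\Gamma_{k,n}$ is a Zindler curve if and only if $k\le n-2$.
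\end{theorem}

\begin{proof}
Write $\Gamma=\Gamma_{k,n}$, $s=\pi n\rho$, and
$$
F=b\sin s\cos bs-\cos s\sin bs,\qquad P=w-2c\cos bs+c^2\bar w .
$$
The equation in the theorem says that $F=0$. We have $(we^{ibs}-c)(we^{-ibs}-c)=wP$, so $P\neq0$. Over the common denominator $cwP$, the difference $\Gamma(t+s)-\Gamma(t-s)$ has numerator
$$
2ie^{it}w\left[\sin(s-bs)+c^4\sin(s+bs)-c(\bar w+c^2w)\sin s\right].
$$
Substituting $\bar w+c^2w=\bar P+2c\cos bs$, we obtain the chord formula
\begin{equation}\label{eq:chord}
\Gamma(t+s)-\Gamma(t-s)=2ie^{it}\,\frac{\delta-\bar P\sin s}{P},\qquad \delta=\frac{1-c^4}{c}\,F .
\end{equation}

Suppose that the chord has constant length $2h$. Then, for all $t$,
$$
\delta^2-2\delta\sin s\,\mathrm{Re}\,P+(\sin^2s-h^2)|P|^2=0 .
$$
If $\delta\ne0$, this confines $P$ to a circle or a line. But $P$ traces an ellipse with unequal semi-axes $1\pm c^2$. Hence $F=0$.

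Conversely, let $F=0$. Then $\sin s\neq0$, since otherwise $n\rho$ and $k\rho$ would both be integers, and so would $\rho$. By \eqref{eq:chord}, the chord has constant length $2|\sin s|$ and direction $u=\pm ie^{it}\bar P/P$. Since $m(we^{ibs})\,m(we^{-ibs})=\bar P/P$, formula \eqref{eq:vel} gives $\dot\Gamma(t+s)\dot\Gamma(t-s)=u^2$. So the two velocities are mirror images in the chord, and $\rho$ is a rotation number.

It remains to count the zeros of $F$. Let $\theta(s)$ be the continuous argument of $\zeta=\cos bs+ib^{-1}\sin bs$ with $\theta(0)=0$. Then $F=b|\zeta|\sin(s-\theta)$. We have $\theta'=|\zeta|^{-2}\le1$, with equality only at isolated points. So $s-\theta$ increases strictly from $0$ to $\pi(n-k)$ on $[0,\pi n]$, and $F$ has $n-k-1$ zeros in the interior.
\end{proof}

\appendix

\section{The total torsion is invariant only modulo $2\pi$}\label{app}

We exhibit two closed curves with nowhere vanishing curvature that are in bicycle correspondence and have different total torsions.

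Let $\gamma$ be the plane curve whose curvature, as a function of the tangent angle $\theta$, is $\tan\alpha$, where
$$
\alpha=\frac\pi4+\frac{2\sin6\theta+\sin12\theta}{20}.
$$
It is closed because $\alpha$ is $\pi$-periodic. The front tracks $\Gamma_\pm=\gamma\pm e^{i\theta}$ satisfy $\dd\Gamma_\pm/\dd\theta=e^{i(\theta\pm\alpha)}/\sin\alpha$. Their signed curvatures $\kappa_\pm$ are thus positive multiples of $1\pm\frac35(\cos6\theta+\cos12\theta)$. Hence $\kappa_+>0$, while $\kappa_-$ has twelve zeros, all simple.

Now lift the rear track to $\gamma+\eps h\,\be_3$, with $h$ periodic. Its front tracks, for a bicycle of length $1$, are in bicycle correspondence and have the form
$$
\Gamma_\pm^\eps=\Gamma_\pm+\eps\,(h\pm h')\,\be_3+O(\eps^2),
$$
where the prime refers to arc length on $\gamma$. For small $\eps$, the curve $\Gamma_+^\eps$ has nonzero curvature and total torsion $O(\eps)$.

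Every smooth periodic function $H$ can be written as $h-h'$. Choose $H$ so that $\ddot H\dot\kappa_-<0$ at each zero of $\kappa_-$, where dots refer to arc length on $\Gamma_-$. Frame $\Gamma_-^\eps$ by projecting the planar normal of $\Gamma_-$ to the new normal plane and normalizing. In this frame $\tau=O(\eps)$ and $q=\kappa_-+i\eps\ddot H+O(\eps^2)$. So, for small $\eps>0$, the function $q$ does not vanish and winds six times around $0$. The Frenet torsion is $\tau+(\arg q)\dot{}$, and the total torsion of $\Gamma^\eps_-$ is $12\pi+O(\eps)$.

\begin{thebibliography}{99}

\bibitem{BLPT} G. Bor, M. Levi, R. Perline, S. Tabachnikov. \emph{Tire tracks and integrable curve evolution.} arXiv:1705.06314.

\bibitem{CKPP} A. Chern, F. Kn\"oppel, F. Pedit, U. Pinkall. \emph{Commuting Hamiltonian flows of curves in real space forms.} arXiv:1809.01394.

\bibitem{CLO} J. Cho, K. Leschke, Y. Ogata. \emph{Periodic discrete Darboux transforms.} arXiv:2307.02649.

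\bibitem{D} W. Dou. \emph{Recovering the turning number of a planar closed curve via hyperbolic development.} arXiv:2612.03909.

\bibitem{EKR} J. Eldering, M. Kvalheim, S. Revzen. \emph{Global linearization and fiber bundle structure of invariant manifolds.} arXiv:1711.03646.

\bibitem{FT} L. Faddeev, L. Takhtajan. \emph{Hamiltonian methods in the theory of solitons.} Springer, 1987.

\bibitem{Fe} N. Fenichel. \emph{Geometric singular perturbation theory for ordinary differential equations.} J. Differential Equations \textbf{31} (1979), 53--98.

\bibitem{F} R. Foote. \emph{Geometry of the Prytz planimeter.} Rep. Math. Phys. \textbf{42} (1998), 249--271.

\bibitem{H} T. Hoffmann. \emph{Discrete Hashimoto surfaces and a doubly discrete smoke ring flow.} arXiv:math/0007150.

\bibitem{KST} T. Kappeler, B. Schaad, P. Topalov. \emph{Asymptotics of spectral quantities of Zakharov--Shabat operators.} arXiv:1503.04850.

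\bibitem{K} M. Kilian. \emph{Dressing curves.} arXiv:1508.00378.

\bibitem{LT} M. Levi, S. Tabachnikov. \emph{On bicycle tire tracks geometry, hatchet planimeter, Menzin's conjecture, and oscillation of unicycle tracks.} Experiment. Math. \textbf{18} (2009), 173--186.

\bibitem{T} S. Tabachnikov. \emph{On the bicycle transformation and the filament equation: results and conjectures.} arXiv:1602.06455.

\bibitem{TT} S. Tabachnikov, E. Tsukerman. \emph{On the discrete bicycle transformation.} Publ. Mat. Urug. \textbf{14} (2013), 201--219.

\bibitem{W} F. Wegner. \emph{Floating bodies of equilibrium in 2D, the tire track problem and electrons in a parabolic magnetic field.} arXiv:physics/0701241.

\end{thebibliography}

\end{document}
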